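\documentclass[12pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical quasigeostrophic flow on $\mathbb{S}^2$]
{A short proof of H\"older continuity for\\ weak solutions of the critical quasigeostrophic equation on $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso-Or\'an, C\'ordoba and Mart\'inez that weak solutions of the critical surface quasigeostrophic equation on the round sphere are continuous for positive times, and we improve their logarithmic modulus of continuity to a H\"older one. The same argument covers bounded incompressible drifts on closed manifolds. It compares two probability densities evolving under the adjoint equation, and needs neither De Giorgi's iteration nor a moving frame.
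\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In the critical drift-diffusion equation
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta+\Lambda\theta=0,\qquad \dv u=0,\qquad \Lambda=(-\Delta)^{1/2},
\end{equation}
transport and dissipation have the same order. Its best known instance is the critical surface quasigeostrophic equation, where $u=\nabla^\perp\Lambda^{-1}\theta$ (cf. \cite{CMT}).

In flat space, global regularity is due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}, who applied De Giorgi's method to drifts of bounded mean oscillation. Kiselev and Nazarov \cite{KN} then obtained the H\"older estimate for such drifts by duality. Further proofs rest on nonlinear maximum principles \cite{CVi,CTV}; the shortest we know is Caselli's \cite{Ca}. These last arguments are a priori estimates for smooth solutions of the nonlinear equation, and do not apply as they stand to a given weak solution.

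On the sphere, Alonso-Or\'an, C\'ordoba and Mart\'inez \cite{AOCM} proved that weak solutions become continuous, with modulus $\log(1/\rho)^{-\alpha}$, and they used this in \cite{AOCM2} to obtain global well-posedness. Their proof, the only one we are aware of, runs De Giorgi's method at each scale separately. It requires a harmonic extension, barriers, a local energy inequality, an isoperimetric lemma and a rotating frame. We use none of these.

Let $M$ be a closed riemannian manifold. As in \cite{AOCM}, a \emph{weak solution} of \eqref{eq} on $[0,T]$ with datum $\theta_0$ is a function $\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$ such that
\begin{equation}\label{weak}
\int_M\theta(t)\psi=\int_M\theta_0\psi+\int_0^t\!\!\int_M\theta\,(u\cdot\nabla\psi-\Lambda\psi)
\end{equation}
for all $\psi\in C^\infty(M)$ and $t\in[0,T]$. Any distributional solution in this class satisfies \eqref{weak} after a change on a null set of times. No energy or level set inequality is assumed, and $\Lambda^{-1}$ is zero on constants.

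\begin{theorem}\label{I}
On $\mathbb{S}^2$, every weak solution of \eqref{eq} with $u=\nabla^\perp\Lambda^{-1}\theta$ and $\theta_0\in L^2$ is continuous for $t>0$. More precisely, for each $t_0>0$ it is H\"older continuous on $\mathbb{S}^2\times[t_0,T]$, with exponent and norm controlled by $t_0$ and $\|\theta_0\|_{2}$ alone.
\end{theorem}

This contains Theorem 1.1 of \cite{AOCM} together with its modulus of continuity. The same proof gives Theorem 1.2 of that paper.

\begin{theorem}\label{II}
Let $u$ be a bounded divergence free field on $M\times(0,T)$. Every weak solution of \eqref{eq} with $\theta_0\in L^2(M)$ is H\"older continuous on $M\times[t_0,T]$ for each $t_0>0$.
\end{theorem}

\section{\textbf{Scheme of the proof (d'apr\`es Nash and Kiselev--Nazarov)}}\label{scheme}

The core of the paper is an estimate for smooth solutions of
\begin{equation}\label{lin}
\partial_tf+v\cdot\nabla f+\Lambda f=0,\qquad v\text{ smooth},\quad \dv v=0,
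\end{equation}
on a closed manifold of dimension $n$. The values of $f$ at two points a distance $\rho$ apart are averages of its values a time $\rho$ earlier, against two probability densities $p$ and $q$ that solve the adjoint equation. We prove in turn:
\begin{enumerate}
\item $p$ and $q$ are at most $Ct^{-n}$, whatever the drift (\S\ref{bounds});
\item if $v$ is bounded in $BMO$, then $p$ and $q$ stay, on average, within $O(\rho)$ of each other up to time $\rho$ (\S\ref{moment});
\item a fixed fraction of their mass cancels by that time (\S\ref{holder}).
\end{enumerate}
When the increment of $f$ is estimated by the earlier H\"older seminorm, (3) gains a fixed factor, while (2) loses a factor that tends to one as the exponent tends to zero. For a small exponent the gain wins. In \S\ref{end} we pass to weak solutions, using the uniqueness lemma of the appendix.

The sequence height, moment, overlap goes back to Nash \cite{N}, whose method was developed for nonlocal equations with drift in $\mathbb{R}^n$ by Maekawa and Miura \cite{MM}. The closest argument to ours is that of Kiselev and Nazarov \cite{KN} on the torus. From it we take the duality, the moment of order $1/2$, its estimate through the John--Nirenberg inequality, and the use of $L^1$ dissipation. They propagate three coupled bounds for a class of mean zero test functions, around a centre that follows the averaged drift. They then tune several constants against each other and recover the H\"older norm by Littlewood--Paley theory.

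Two changes remove this apparatus. First, we evolve probability densities starting from approximate point masses, so the three estimates are proved one after another and the H\"older seminorm is estimated directly. Second, we measure the spread of $p$ relative to $q$ instead of relative to a centre. Then only differences $v(x)-v(y)$ appear, no frame has to be moved, and curvature is harmless. The final contraction is in the spirit of the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.

\subsection*{Notation and classical facts}
We may assume that $M$ is connected and isometrically embedded in $\mathbb{R}^N$; for the sphere we use the standard embedding. Vector fields are regarded as $\mathbb{R}^N$-valued functions, and $D$ is the gradient of $\mathbb{R}^N$. The euclidean distance $|x-y|$ is comparable to the geodesic one, and we use it to define the balls $B(x,R)\subset M$ and the H\"older seminorms $[f]_\alpha$. Thus $|B(x,R)|\le CR^n$, and $|B(x,R)|\ge c_1R^n$ for $R\le1$. The positive constants $c,C,c_0,c_1$ depend only on $M$ and its embedding. Integrals are over $M$ or $M\times M$ unless indicated. We use four standard facts.

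\smallskip
\noindent(a) \emph{The kernel of $\Lambda$.} The heat kernel $H_s(x,y)$ is symmetric and positive, has integral one, and satisfies $H_s(x,y)\ge cs^{-n/2}e^{-C|x-y|^2/s}$ for $s\le1$ (see \cite{LY}). By the spectral theorem,
\begin{equation}\label{sub}
\Lambda f=\frac1{2\sqrt\pi}\int_0^\infty(f-e^{s\Delta}f)\,\frac{ds}{s^{3/2}}.
\end{equation}
For $f\in C^2$ the integral converges uniformly, since $\|f-e^{s\Delta}f\|_\infty\le s\|\Delta f\|_\infty$. Keeping only times $s$ comparable to $|x-y|^2$, we find
\begin{equation}\label{K}
K(x,y):=\frac1{2\sqrt\pi}\int_0^\infty H_s(x,y)\,\frac{ds}{s^{3/2}}\ge\frac{c_0}{|x-y|^{n+1}}.
\end{equation}
Truncating \eqref{sub} near $s=0$ and using symmetry and monotone convergence gives, for $f\in C^2$ in the first two lines and $f\in H^{1/2}$ in the third,
\begin{align}
\Lambda f(x)&=\int(f(x)-f(y))K(x,y)\,dy\quad\text{if }f(x)=\max f,\label{K1}\\
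\int_{\{f>0\}}\Lambda f&=\iint_{\{f(x)>0\ge f(y)\}}(f(x)-f(y))K(x,y)\,dx\,dy,\label{K2}\\
\|\Lambda^{1/2}f\|_2^2&=\frac12\iint(f(x)-f(y))^2K(x,y)\,dx\,dy.\label{K3}
\end{align}

\smallskip
\noindent(b) \emph{John--Nirenberg.} Let $\|v\|_*$ be the $BMO$ seminorm and $v_\rho(z)$ the mean of $v$ over $B(z,\rho)$. For $0<\rho\le R$ (see \cite{BN} and \cite[Ch.~IV]{St}),
\begin{align}
\|v-v_\rho(z)\|_{L^{4n}(B(z,R))}&\le C\|v\|_*R^{1/4}\log(2R/\rho),\label{JN1}\\
|v_\rho(x)-v_\rho(y)|&\le C\|v\|_*\log(2+|x-y|/\rho).\label{JN2}
\end{align}

\smallskip
\noindent(c) \emph{Operators of order zero.} The operator $\nabla^\perp\Lambda^{-1}$ and the Leray projection $\mathbb{P}b=b^\top-\nabla\Delta^{-1}\dv b^\top$, where $b^\top$ is the tangential part of $b$, are classical pseudodifferential operators of order zero \cite{Se}. Such operators are bounded on every $H^s$ and from $L^\infty$ to $BMO$ (see \cite{Tay} and \cite[Chs.~IV, VI]{St}).

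\smallskip
\noindent(d) \emph{Smooth solutions.} Equation \eqref{lin} has a smooth solution for every smooth datum. Indeed, its Galerkin approximations are bounded in every $H^{2k}$, because $\Lambda\ge0$ commutes with $\Delta$ and $[\Delta^k,v\cdot\nabla]$ has order $2k$.

\section{\textbf{$L^1$ and $L^\infty$ bounds}}\label{bounds}

The size of the drift plays no role in this section. The first lemma allows a rough drift and a force, for use in the appendix.

\begin{lemma}\label{L1}
Let $v\in L^2(M\times(0,T))$ be divergence free, let $f$ be Lipschitz in time with values in $C^2(M)$, and put $r=\partial_tf+v\cdot\nabla f+\Lambda f$. Then, for almost every $t$,
\[
\frac{d}{dt}\int f_+\le\int|r|-c_0\iint_{\{f(y)\le0\}}\frac{f_+(x)}{|x-y|^{n+1}}\,dx\,dy.
\]
\end{lemma}

\textsc{Proof of Lemma \ref{L1}:} integrate the equation over $\{f>0\}$. The first term gives $\frac{d}{dt}\int f_+$ and the second gives $\int v\cdot\nabla f_+=0$. For the third use \eqref{K2} and \eqref{K}. \qed

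\medskip
Applying the lemma to $\pm f$ minus a constant, we see that \eqref{lin} preserves nonnegativity and does not increase $\|f\|_1$ or $\|f\|_\infty$. It also conserves $\int f$, so it preserves probability densities. The next bound is a form of the maximum principle of C\'ordoba and C\'ordoba \cite{CC}.

\begin{lemma}\label{height}
Smooth solutions of \eqref{lin} satisfy
\[
\|f(t)\|_\infty\le C\min(t,1)^{-n}\|f(0)\|_1.
\]
\end{lemma}

\textsc{Proof of Lemma \ref{height}:} it suffices to bound $f$ from above on $[0,T]$, with $T\le1$ and $\|f(0)\|_1=1$. Suppose that $t^nf$ attains a positive maximum at $(x,t)$, and let $\mu=f(x,t)$. At that point $t>0$, $\nabla f=0$ and $\partial_tf\ge-n\mu/t$. So the equation, \eqref{K1} and \eqref{K} give, for any $R\le1$,
\[
\frac{n\mu}{t}\ge\Lambda f(x,t)\ge\frac{c_0}{R^{n+1}}\int_{B(x,R)}(\mu-f)\ge\frac{c_0c_1\mu}{R}-\frac{c_0}{R^{n+1}}.
\]
Take $R=\delta t$ with $\delta=\min\{1,c_0c_1/(n+1)\}$. Then $t^n\mu\le c_0\delta^{-n-1}$. \qed

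\section{\textbf{The two-point moment}}\label{moment}

This is the only estimate in which the size of the drift enters.

\begin{lemma}\label{spread}
Let $0<\rho\le1$, and let $p,q$ be smooth solutions of \eqref{lin} on $[0,\rho]$, with $\|v(t)\|_*\le A$. Assume that $p(0)$ and $q(0)$ are probability densities, and that $|x-y|\le2\rho$ on the support of $p(x,0)q(y,0)$. Then, with $Q=C(1+A)\geq1$,
\[
\iint|x-y|^{1/2}p(x,t)q(y,t)\,dx\,dy\le Q\rho^{1/2}\qquad(0\le t\le\rho).
\]
\end{lemma}

\textsc{Proof of Lemma \ref{spread}:} let $w(z)=(\rho^2+|z|^2)^{1/4}$ and
\[
E(t)=\iint w(x-y)\,p(x,t)q(y,t)\,dx\,dy.
\]
Then $E$ dominates the moment, $E(0)\le2\rho^{1/2}$, and integration by parts gives
\[
E'=\iint\Big[Dw(x-y)\cdot\big(v(x)-v(y)\big)-(\Lambda_x+\Lambda_y)w(x-y)\Big]p(x)q(y)\,dx\,dy.
\]

\emph{The diffusion.} For fixed $y$, the function $F(x)=w(x-y)$ satisfies $|\Delta F|\le C\rho^{-3/2}$ and $[F]_{1/2}\le1$. Since $\Delta|x-\cdot|^2$ is bounded, we have $\int H_s(x,z)|x-z|^2dz\le Cs$. Together with Jensen's inequality this gives
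\[
|F-e^{s\Delta}F|\le C\min(s\rho^{-3/2},s^{1/4}).
\]
Splitting \eqref{sub} at $s=\rho^2$, we get $|\Lambda F|\le C\rho^{-1/2}$. The same holds for $\Lambda_y$.

\emph{The drift.} We have $|Dw(x-y)|\le W(x,y):=(\rho+|x-y|)^{-1/2}$ and
\[
|v(x)-v(y)|\le|v(x)-v_\rho(y)|+|v_\rho(y)-v_\rho(x)|+|v_\rho(x)-v(y)|.
\]
By \eqref{JN2}, the middle term times $W$ is at most $CA\rho^{-1/2}$. For the first term, fix $y$ and sum \eqref{JN1} over the radii $2^j\rho$:
\[
\big\|(v-v_\rho(y))\,W(\cdot,y)\big\|_{4n}\le CA\sum_{j\ge0}(j+1)(2^j\rho)^{-1/4}\le CA\rho^{-1/4}.
\]
By Lemma \ref{height}, the norm of $p(t)$ in the dual Lebesgue space is at most $\|p(t)\|_\infty^{1/(4n)}\le Ct^{-1/4}$. Applying H\"older's inequality in $x$ and then integrating against $q(y)$, we see that the first term contributes at most $CA(\rho t)^{-1/4}$. So does the third, by symmetry.

Altogether $E'\le C(1+A)(\rho t)^{-1/4}$ for $0<t\le\rho$, and we integrate. \qed

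\section{\textbf{H\"older regularity}}\label{holder}

\subsection{Overlap}
Two densities that stay close must partly cancel, because $\Lambda$ moves mass directly from one to the other.

\begin{lemma}\label{overlap}
In the setting of Lemma \ref{spread} there is $\kappa=\kappa(M,A)\in(0,1)$ such that $\int(p(\rho)-q(\rho))_+\le\kappa$.
\end{lemma}

\textsc{Proof of Lemma \ref{overlap}:} write $p-q=\phi_+-\phi_-$ for the decomposition into positive and negative parts, and let $m(t)=\int\phi_+=\int\phi_-$. Then $m$ is nonincreasing and $m(0)\le1$. Also $\phi_+\le p$ and $\phi_-\le q\le Ct^{-n}$. The indicator of $\{p\le q\}$ is therefore at least $ct^n\phi_-$, and Lemma \ref{L1} yields
\[
-m'(t)\ge ct^n\iint\frac{\phi_+(x)\phi_-(y)}{|x-y|^{n+1}}\,dx\,dy.
\]
Suppose that $m(\rho)\ge1/2$. Then the measure $\phi_+(x)\phi_-(y)\,dx\,dy$ has mass at least $1/4$ for all $t\le\rho$. By Lemma \ref{spread} and Chebyshev's inequality, at most $1/8$ of mass lies in $\{|x-y|>64Q^2\rho\}$. Hence $-m'\ge ct^n(Q^2\rho)^{-n-1}$, and integration gives $m(\rho)\le1-cQ^{-2n-2}$. Take $\kappa=\max\{1/2,1-cQ^{-2n-2}\}$. \qed

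\subsection{Contraction}
With $Q$ and $\kappa$ as above, fix $\alpha=\alpha(M,A)\in(0,1/4)$ so small that
\[
\lambda:=(2Q^2)^\alpha\kappa^{1-4\alpha}<1.
\]

\begin{proposition}\label{main}
If $f$ is a smooth solution of \eqref{lin} on $[0,T]$ and $\|v(t)\|_*\le A$ for all $t$, then
\[
[f(t)]_\alpha\le4\min(t,1)^{-\alpha}\|f(0)\|_\infty.
\]
\end{proposition}

\textsc{Proof of Proposition \ref{main}:} we may assume $T\le1$, since for $t>1$ we can start at time $t-1$ and use that $\|f\|_\infty$ does not increase. Let
\[
S=\sup_{0<t\le T}t^\alpha[f(t)]_\alpha,
\]
which is finite because $f$ is smooth. Fix $t$ and two points with $\rho=|x_0-y_0|>0$. If $\rho>t/2$, then
\[
t^\alpha|f(x_0,t)-f(y_0,t)|\le4\|f(0)\|_\infty\rho^\alpha.
\]

If $\rho\le t/2$, take smooth probability densities $p_0$ and $q_0$ supported in $B(x_0,\epsilon)$ and $B(y_0,\epsilon)$, with $\epsilon\le\rho/2$. Let $p(s)$ and $q(s)$ be their evolutions under \eqref{lin} with the drift $-v(t-s)$, for $0\le s\le\rho$. Differentiating shows that $\int f(t-s)(p(s)-q(s))$ does not depend on $s$. Put $F=f(t-\rho)$, $\phi=p(\rho)-q(\rho)$ and $m=\int\phi_+=\int\phi_-$. If $m>0$, then
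\[
\int f(t)(p_0-q_0)=\int F\phi=\frac1m\iint\big(F(x)-F(y)\big)\phi_+(x)\phi_-(y)\,dx\,dy.
\]
We have $[F]_\alpha\le(2/t)^\alpha S$. By H\"older's inequality and Lemmas \ref{spread} and \ref{overlap},
\[
\frac1m\iint|x-y|^\alpha\phi_+(x)\phi_-(y)\,dx\,dy\le m^{1-4\alpha}\big(Q\rho^{1/2}\big)^{2\alpha}\le\kappa^{1-4\alpha}Q^{2\alpha}\rho^\alpha.
\]
Therefore $t^\alpha|\int f(t)(p_0-q_0)|\le\lambda S\rho^\alpha$, which is also true if $m=0$. Letting $\epsilon\to0$ gives
\[
t^\alpha|f(x_0,t)-f(y_0,t)|\le\lambda S\rho^\alpha.
\]

The two cases show that $S\le\max\{4\|f(0)\|_\infty,\lambda S\}$. Since $\lambda<1$, we conclude that $S\le4\|f(0)\|_\infty$. \qed

\section{\textbf{Proof of Theorems \ref{I} and \ref{II}}}\label{end}

We freeze $u$ and regard \eqref{eq} as a linear equation. Write $u=\Psi b$, where $(\Psi,b)=(\nabla^\perp\Lambda^{-1},\theta)$ in Theorem \ref{I} and $(\Psi,b)=(\mathbb{P},u)$ in Theorem \ref{II}. In the first case $u\in L^\infty_tL^2_x\cap L^2_tH^{1/2}_x$ by fact (c). So in both cases the linear equation has at most one weak solution, by Lemma \ref{unique} below.

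\emph{Approximation.} Fix $\tau\in[0,T)$ and let $\Omega=M\times[\tau,T]$. By mollification, choose smooth $b_k\to b$ in $L^2(\Omega)$ with $\|b_k\|_\infty\le\|b\|_{L^\infty(\Omega)}\le\infty$. The fields $v_k=\Psi b_k$ are smooth and divergence free. By fact (c) they converge to $u$ in $L^2(\Omega)$, and
\begin{equation}\label{vk}
\|v_k(t)\|_*\le C\|b\|_{L^\infty(\Omega)}.
\end{equation}
Let $f_k$ solve \eqref{lin} on $[\tau,T]$ with drift $v_k$ and $f_k(\tau)=e^{\Delta/k}\theta(\tau)$. By the energy identity, $f_k$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^{1/2}_x$, so a subsequence converges weakly. Since $v_k\to u$ strongly, we can pass to the limit in \eqref{weak}. Thus $f_k(t)$ converges weakly in $L^2$ for every $t$, and the limit is a weak solution with drift $u$ and datum $\theta(\tau)$. By uniqueness, this limit is $\theta$. In particular, uniform bounds on $\|f_k(t)\|_\infty$ and $[f_k(t)]_\alpha$ pass to $\theta(t)$.

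\emph{Regularity in space.} We may assume $t_0\le\min(1,T)$. Taking $\tau=0$, Lemma \ref{height} gives
\[
\|\theta(t)\|_\infty\le L:=Ct_0^{-n}\|\theta_0\|_1\qquad(t\ge t_0/2).
\]
Now take $\tau=t_0/2$. Then $b$ is bounded on $\Omega$, by $L$ in Theorem \ref{I} and by hypothesis in Theorem \ref{II}. By \eqref{vk}, Proposition \ref{main} applies with an exponent $\alpha$ independent of $k$, and
\[
[\theta(t)]_\alpha\le4(2/t_0)^\alpha L\qquad(t\ge t_0).
\]

\emph{Regularity in time.} For $\epsilon\le1$, use in \eqref{weak} a smooth probability density $\psi$ supported in $B(x,\epsilon)$ with $\|\psi\|_{C^2}\le C\epsilon^{-n-2}$. For $s,t\ge t_0$ this gives
\[
|\theta(x,t)-\theta(x,s)|\le C'\big(\epsilon^\alpha+|t-s|\,\epsilon^{-n-2}\big),
\]
where $C'$ depends only on $M$, $t_0$, $L$ and $\|b\|_{L^\infty(\Omega)}$. For $|t-s|\le1$, the choice $\epsilon=|t-s|^{1/(n+3)}$ completes the proof of both theorems. \qed

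\medskip
\textit{Remark:} dimension two was not used. The proof of Theorem \ref{I} applies without change on $\mathbb{S}^n$, $n\ge2$, to $u=\Psi\theta$, for any classical operator $\Psi$ of order zero with values in divergence free fields.

\section{\textbf{Appendix: uniqueness for the linear equation}}

The first case below is the commutator argument of DiPerna and Lions \cite{DL}, with half a derivative on each factor. It appears in this form on the torus in \cite[Proposition 2.6]{Y}. The second case is the usual energy method.

\begin{lemma}\label{unique}
Let $u$ be divergence free, and assume either that
\begin{enumerate}
\item[(i)] $M=\mathbb{S}^n$, $n\geq2$, and $u\in L^\infty_tL^2_x\cap L^2_tH^{1/2}_x$, or that
\item[(ii)] $u$ is bounded.
\end{enumerate}
Then a weak solution of \eqref{eq} with $\theta_0=0$ vanishes identically.
\end{lemma}

\textsc{Proof of Lemma \ref{unique}:} (i) Let $\eta\ge0$ be a smooth radial function on $\mathbb{R}^{n+1}$, supported in the unit ball, with $\eta(0)>0$. Put $h(z)=a_\epsilon\eta(z/\epsilon)$, where $a_\epsilon\approx\epsilon^{-n}$ is chosen so that $\int h(x-y)\,dy=1$ for $x\in\mathbb{S}^n$, and let
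\[
\theta_\epsilon(x,t)=\int h(x-y)\theta(y,t)\,dy.
\]
This mollifier commutes with rotations. It therefore acts as a scalar on each space of spherical harmonics, and so it commutes with $\Lambda$. Taking $\psi=h(x-\cdot)$ in \eqref{weak}, we see that $\theta_\epsilon$ is Lipschitz in time with values in $C^2$, and that
\[
r_\epsilon:=\partial_t\theta_\epsilon+u\cdot\nabla\theta_\epsilon+\Lambda\theta_\epsilon=\int\theta(y)\big(u(x)-u(y)\big)\cdot Dh(x-y)\,dy.
\]
The last integral vanishes when $\theta$ is constant, because $h$ has integral one and $\dv u=0$. We may thus replace $\theta(y)$ by $\theta(y)-\theta(x)$. Since $|Dh|\le C\epsilon^{-n-1}$,
\[
\|r_\epsilon\|_{L^1_{x,t}}\le C\int_0^T\!\!\iint_{\{|x-y|<\epsilon\}}\frac{|\theta(x)-\theta(y)|\,|u(x)-u(y)|}{|x-y|^{n+1}}\,dx\,dy\,dt.
\]
By \eqref{K}, \eqref{K3} and Cauchy--Schwarz, the integrand is integrable on the whole of $M\times M\times(0,T)$. Hence $r_\epsilon\to0$ in $L^1_{x,t}$. Lemma \ref{L1} applied to $\pm\theta_\epsilon$ gives $\|\theta_\epsilon(t)\|_1\le2\|r_\epsilon\|_{L^1_{x,t}}\to0$, so $\theta=0$.

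(ii) The map $f\mapsto\dv(uf)$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$, uniformly in time. By interpolation it is bounded from $H^{1/2}$ to $H^{-1/2}$, and $\langle\dv(uf),f\rangle=0$ for all $f\in H^{1/2}$ by density. Hence $\partial_t\theta\in L^2_tH^{-1/2}_x$, and we may pair the equation with $\theta$ (see \cite{LM}). This gives $\frac{d}{dt}\|\theta\|_2^2=-2\|\Lambda^{1/2}\theta\|_2^2\le0$, so $\theta=0$. \qed

\begin{thebibliography}{99}
\bibitem{AOCM}
Alonso-Or\'an, D.; C\'ordoba, A.; Mart\'inez, A. D., {\em Continuity of weak solutions of the critical quasigeostrophic equation on $\mathbb{S}^2$}, arXiv:1704.06129.
\bibitem{AOCM2}
Alonso-Or\'an, D.; C\'ordoba, A.; Mart\'inez, A. D., {\em Global well-posedness of critical surface quasigeostrophic equation on the sphere}, arXiv:1704.06132.
\bibitem{BN}
Brezis, H.; Nirenberg, L., {\em Degree theory and BMO, part I: compact manifolds without boundaries}, Selecta Math. 1 (1995), pp. 197--263.
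\bibitem{CV}
Caffarelli, L. A.; Vasseur, A., {\em Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. 171 (2010), pp. 1903--1930.
\bibitem{Ca}
Caselli, M., {\em Global regularity of critical SQG via a pointwise Leibniz commutator formula}, arXiv:2608.24375.
\bibitem{CMT}
Constantin, P.; Majda, A.; Tabak, E., {\em Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity 7 (1994), pp. 1495--1533.
\bibitem{CTV}
Constantin, P.; Tarfulea, A.; Vicol, V., {\em Long time dynamics of forced critical SQG}, Comm. Math. Phys. 335 (2015), pp. 93--141.
\bibitem{CVi}
Constantin, P.; Vicol, V., {\em Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), pp. 1289--1321.
\bibitem{CC}
C\'ordoba, A.; C\'ordoba, D., {\em A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004), pp. 511--528.
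\bibitem{DL}
DiPerna, R. J.; Lions, P.-L., {\em Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), pp. 511--547.
\bibitem{HM}
Hairer, M.; Mattingly, J. C., {\em Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63, Birkh\"auser, 2011, pp. 109--117.
\bibitem{KN}
Kiselev, A.; Nazarov, F., {\em Variation on a theme of Caffarelli and Vasseur}, J. Math. Sci. 166 (2010), pp. 31--39.
\bibitem{KNV}
Kiselev, A.; Nazarov, F.; Volberg, A., {\em Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), pp. 445--453.
\bibitem{LY}
Li, P.; Yau, S.-T., {\em On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), pp. 153--201.
\bibitem{LM}
Lions, J.-L.; Magenes, E., {\em Non-Homogeneous Boundary Value Problems and Applications, Vol. I}, Springer, 1972.
\bibitem{MM}
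Maekawa, Y.; Miura, H., {\em On fundamental solutions for non-local parabolic equations with divergence free drift}, Adv. Math. 247 (2013), pp. 123--191.
\bibitem{N}
Nash, J., {\em Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), pp. 931--954.
\bibitem{Se}
Seeley, R. T., {\em Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967), pp. 288--307.
\bibitem{St}
Stein, E. M., {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
\bibitem{Tay}
Taylor, M., {\em Hardy spaces and bmo on manifolds with bounded geometry}, J. Geom. Anal. 19 (2009), pp. 137--190.
\bibitem{Y}
Yuzbasioglu, U. K., {\em Uniqueness of Leray solutions to critical dissipative SQG for generic supercritical initial data}, arXiv:2612.15191.
\end{thebibliography}

\end{document}
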